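\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp Bounds on the Entropic Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much matter entropy can be produced in the causal diamond of a Friedmann-Robertson-Walker universe. We allow any burning history, any spectrum and any particle masses, and we include the backreaction of the radiation. For $\Lambda>0$ we prove that every open or flat universe with $g$ effective species obeys $\Delta S\le 3.71\ldots\, g^{1/4}\Lambda^{-3/4}$. Exactly one history attains this value: a flat universe that stays cold until the time $0.254\,(3/\Lambda)^{1/2}$ and then turns all of its mass into blackbody radiation. The six order-of-magnitude predictions of Bousso and Harnik thus become the equality conditions of one inequality. For $\Lambda<0$ their optimum is not the true one. If curvature dominates at a time $t_c\ll|\Lambda|^{-1/2}$, the maximum is of order $|\Lambda|^{-11/10}t_c^{-7/10}$, far above $|\Lambda|^{-3/4}$. We prove this with matching upper and lower bounds. At fixed $t_c$, the maximum grows faster than $1/|\Lambda|$.
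\end{abstract}

\section{Introduction}

\subsection{Predictions from entropy production}

A prediction in an eternally inflating universe needs a cutoff on spacetime and a way of counting observers. The causal entropic principle~\cite{Bou06,BHKP} supplies both. It keeps one causal diamond, whose lower tip lies on the reheating surface, and weights each vacuum by the matter entropy $\Delta S$ produced inside.

Bousso and Harnik~\cite{BH} noticed that this weight can be maximized without knowing the particle physics of the vacuum. In Planck units, and with $t_\Lambda\equiv(3/|\Lambda|)^{1/2}$, they found
\begin{equation}
\Delta S_{\rm max}\sim|\Lambda|^{-3/4}~,\qquad t_{\rm burn}\sim t_\Lambda~,\qquad \lambda\sim|\Lambda|^{-1/4}~,
\label{eq-BH}
\end{equation}
where $t_{\rm burn}$ is the time of entropy production and $\lambda$ is the wavelength of the quanta. At their optimum the universe is flat, and the quanta are relativistic, fill space, and have occupation numbers of order one.

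Their derivation burns the mass in a single era, into quanta of a single wavelength, on a fixed background. Curvature and negative $\Lambda$ are examined one at a time, and neither is found to raise the maximum. This leaves open whether Eq.~(\ref{eq-BH}) is the maximum over all histories. We will show that it is for $\Lambda>0$, where we find the optimum exactly, and that it is not for $\Lambda<0$.

\subsection{The role of the geometry}

Other studies of the entropic principle compute $\Delta S$ for particular sources, such as stars~\cite{CFH,BAP,BL}, dark matter~\cite{CFH,SA}, or reheating timed to occur at the edge of the diamond~\cite{Maor}. They do not bound it over all sources.

The closest general result is due to Bousso, Freivogel and Leichenauer~\cite{BFL}. They showed that the entropy \emph{present} in the causal \emph{patch} of an open universe can reach $\Lambda^{-1}$ for $\Lambda>0$ and $\Lambda^{-2}$ for $\Lambda<0$. Hence 't~Hooft's estimate $S\lesssim A^{3/4}$~\cite{tH} fails in cosmology and cannot be used to justify Eq.~(\ref{eq-BH}). The entropy in those universes is primordial, however, and contributes nothing to $\Delta S$. It is also known that causal cutoffs favor negative $\Lambda$~\cite{Salem}, and that with open curvature the causal patch drives $\Lambda$ toward $0^-$~\cite{BL,BFLR}. That effect suggested where to look for a larger optimum. The causal diamond showed no such runaway in the stellar models of Ref.~\cite{BL}.

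Our new ingredient is the backreaction of the entropy on the diamond. Entropy needs energy to carry it, and by the second law it never goes away. Every unit produced therefore commits the universe to a minimum energy density at all later times. This limits the conformal time that remains, and with it the size of the diamond. (The effect of mass conversion on the expansion was modeled for another purpose in Ref.~\cite{Olson}.)

\subsection{Outline}

In Sec.~\ref{sec-histories} we define the histories over which we maximize. In Sec.~\ref{sec-main} we prove the upper bounds, and in Sec.~\ref{sec-examples} we give histories that attain them. We compare the optimum with our universe in Sec.~\ref{sec-compare}, and we discuss consequences and limitations in Sec.~\ref{sec-discussion}. The appendix evaluates the constants used in the proof.

\subsection{Summary of results}

Let $g$ be the effective number of species, let $t_c$ be the time of curvature domination, and set
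\begin{equation}
S_0\equiv\frac43\left(\frac{\pi^2g}{30}\right)^{1/4}\left(\frac{3}{8\pi}\right)^{3/4}t_\Lambda^{3/2}\approx0.205\,g^{1/4}t_\Lambda^{3/2}~.
\end{equation}
The symbol $\lesssim$ will denote an inequality up to an absolute constant. The following statements hold for all histories of Sec.~\ref{sec-histories}.

\begin{enumerate}
\item \emph{Result:} For $\Lambda>0$, every open or flat universe satisfies
\begin{equation}
\Delta S\le\Delta S_*\equiv\frac{4\pi}{3}z_*^3\,S_0\approx3.71\,g^{1/4}\Lambda^{-3/4}~,
\label{eq-R1}
\end{equation}
where $z_*\approx1.238$ is defined in Eq.~(\ref{eq-star}). Equality holds if and only if the universe is flat, is cold until $t\approx0.254\,t_\Lambda$, and contains only massless blackbody radiation afterwards.\\[1ex]
\emph{Previously:} The scaling was estimated for a single era and wavelength, without backreaction~\cite{BH}.

\item \emph{Result:} For $\Lambda>0$, open universes with $t_c\le t_\Lambda$ satisfy
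\begin{equation}
\Delta S\lesssim S_0\,(t_c/t_\Lambda)^{1/8}~,
\label{eq-R2}
\end{equation}
and this order is attained for $t_c\ll t_\Lambda$.\\[1ex]
\emph{Previously:} The exponent was given as $5/8$~\cite{BH}.

\item \emph{Result:} For $\Lambda<0$, open universes with $t_c\le t_\Lambda$ satisfy
\begin{equation}
\Delta S\lesssim S_0\,(t_\Lambda/t_c)^{7/10}~,
\label{eq-R3}
\end{equation}
and this order is attained for $t_c\ll t_\Lambda$, with $t_{\rm burn}\sim t_c^{1/5}t_\Lambda^{4/5}$ and $\lambda\sim t_c^{-1/10}t_\Lambda^{3/5}$.\\[1ex]
\emph{Previously:} Equation~(\ref{eq-BH}) was argued to hold for both signs of $\Lambda$~\cite{BH}.

\item \emph{Result:} In all other cases with $\Lambda\neq0$, including all closed universes, $\Delta S\lesssim S_0$. Result~3 is thus the only way to exceed $|\Lambda|^{-3/4}$ parametrically at fixed $g$.
\end{enumerate}

\section{Histories and their constraints}
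\label{sec-histories}

We measure lengths in units of $t_\Lambda$ and write the metric as
\begin{equation}
ds^2=t_\Lambda^2\,a(\tau)^2\left[-d\tau^2+d\chi^2+f(\chi)^2d\Omega^2\right]~,
\end{equation}
with $f=\sinh\chi,\ \chi,\ \sin\chi$ for curvature $K=-1,0,1$. The matter consists of cold fuel, with no pressure or entropy, and weakly interacting quanta. The quanta have $g_B$ bosonic and $g_F$ fermionic internal states, and $g\equiv g_B+\frac78g_F$. Their masses and occupation numbers are arbitrary, and they may be clumped on scales small compared to the horizon. The components may exchange energy in any way and at any rate.

The total density $\rho$ and pressure $p$ of such matter obey $0\le p\le\rho/3$. With $\rho_\Lambda=\Lambda/8\pi$, define
\begin{equation}
u\equiv\frac{\rho}{|\rho_\Lambda|}\,a^4~,\qquad \epsilon\equiv1-\frac{3p}{\rho}\in[0,1]~,\qquad {\cal H}\equiv\frac{a'}{a}~,
\end{equation}
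where a prime denotes $d/d\tau$. The Friedmann equation and energy conservation read
\begin{equation}
a'^2=u-Ka^2\pm a^4~,\qquad u'=\epsilon\,{\cal H}\,u~,
\label{eq-frw}
\end{equation}
with the sign of $\Lambda$ in the first equation. We allow any piecewise continuous $\epsilon(\tau)$. In each phase of expansion or contraction, it follows that
\begin{equation}
u\ \mbox{is nondecreasing in }a~,\qquad u/a\ \mbox{is nonincreasing in }a~.
\label{eq-mono}
\end{equation}

The diamond runs from $\tau=0$ to the final conformal time $\tau_f$, and its edge lies at $\tau_e=\tau_f/2$. We take $a(0)=0$. If reheating occurs at $a>0$, we continue the solution backward with cold matter, which only enlarges the diamond. The entropy per comoving volume, $\sigma(\tau)$, is nondecreasing and may jump. The entropy produced in the diamond is~\cite{BHKP}
\begin{equation}
\Delta S=\int V(\chi(\tau))\,d\sigma(\tau)~,\qquad \chi(\tau)=\min(\tau,\tau_f-\tau)~,
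\label{eq-DS}
\end{equation}
where $V(\chi)$ is the volume of a comoving ball of radius $\chi$. Horizon entropy is not counted. For $K=-1$,
\begin{equation}
V=\pi(\sinh2\chi-2\chi)\le2\pi\sinh^2\chi\le\frac\pi2\,e^{2\chi}~.
\label{eq-V}
\end{equation}

In an expanding open universe, $u/a^2$ decreases strictly. We denote by $\delta$ the scale factor at which $u=a^2$, and we define $t_c\equiv\delta\,t_\Lambda$. (If this never happens, $t_c=\infty$.) For pure dust this is the convention of Ref.~\cite{BFLR}. By Eq.~(\ref{eq-mono}), during the expansion
\begin{equation}
\delta\,a\le u\le\delta^2\quad\mbox{for }a\le\delta~,\qquad\quad u\le\delta\,a\quad\mbox{for }a\ge\delta~.
\label{eq-delta}
\end{equation}

\section{Entropy production and its maximum}
\label{sec-main}

\subsection{The entropy of arbitrary quanta}
\label{sec-quanta}

We first bound the entropy density in terms of the stress tensor. A mode of momentum $\mathbf k$ and mean occupation $n$ carries entropy $\pm(1\pm n)\log(1\pm n)-n\log n$, with upper signs for bosons. For any $T>0$, this equals
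\begin{equation}
\frac{n|\mathbf k|}{T}\mp\log\left(1\mp e^{-|\mathbf k|/T}\right)-D_{\mathbf k}~.
\end{equation}
Here $D_{\mathbf k}\ge0$ is the relative entropy with respect to the massless thermal occupation $(e^{|\mathbf k|/T}\mp1)^{-1}$, and it vanishes only for that occupation.

Let $\sum$ denote the spatially averaged sum over modes per unit volume. Set $\Pi\equiv\sum n|\mathbf k|$, and choose $T$ so that $\Pi=\pi^2gT^4/30$. The usual blackbody integrals give the entropy density
\begin{equation}
s=\frac43\left(\frac{\pi^2g}{30}\right)^{1/4}\Pi^{3/4}-\sum D_{\mathbf k}~.
\label{eq-gibbs}
\end{equation}
If $\omega$ is the energy of a quantum, then $\rho\ge\sum n\omega$ and $3p=\sum n|\mathbf k|^2/\omega$. The Cauchy-Schwarz inequality gives $\Pi^2\le3p\rho=(1-\epsilon)\rho^2$. Since $\sigma=s\,t_\Lambda^3a^3$, we obtain
\begin{equation}
\sigma\le S_0\,u^{3/4}(1-\epsilon)^{3/8}\le S_0\,u^{3/4}\left(1-\tfrac38\epsilon\right)~.
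\label{eq-local}
\end{equation}
This one inequality covers every choice of wavelength, volume fraction, occupation number and rest mass.

\subsection{Optimizing the history after the edge}
\label{sec-after}

In this subsection and the next, $\Lambda>0$ and $K\le0$. Integrating Eq.~(\ref{eq-DS}) by parts gives
\begin{equation}
\Delta S=S_{\rm out}-S_{\rm in}~,\qquad S_{\rm out}=4\pi\int_{\tau_e}^{\tau_f}\sigma f(\chi)^2\,d\tau~,
\label{eq-flux}
\end{equation}
where $S_{\rm in}\ge0$ is the same integral over $0<\tau<\tau_e$. These are the entropies that leave through the top cone and enter through the bottom cone.

Like Ref.~\cite{FMW}, we will integrate a local entropy inequality along a null surface. We use the standard verification method of optimal control: we exhibit a quantity $W$ that decreases at least as fast as entropy leaves, whatever the history. Formulas are written for $K=-1$, and the flat case is described at the end.

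Let $\psi$ be the conformal time that would remain if all matter became radiation now:
\begin{equation}
\psi(a,u)\equiv\int_a^\infty\frac{dy}{\sqrt{N}}~,\qquad N\equiv u+y^2+y^4~.
\end{equation}
On the top cone, $\chi$ is the conformal time that actually remains, and it is at most the time that has elapsed. Equation~(\ref{eq-mono}) therefore implies
\begin{equation}
\chi\le\psi\le\arsinh\frac1a~,\qquad
\chi\le\int_0^a\frac{dy}{\sqrt{uy/a+y^2+y^4}}\le2\arsinh\frac{a}{\sqrt u}~.
\label{eq-chibounds}
\end{equation}
Define
\begin{equation}
W\equiv u^{3/4}L(\chi)L(\psi)^2~,\qquad L(\chi)\equiv\frac32\sinh\frac{2\chi}{3}~.
\end{equation}
We claim that everywhere on the top cone,
\begin{equation}
-W'\ge3u^{3/4}\left(1-\tfrac38\epsilon\right)\sinh^2\chi~.
\label{eq-claim}
\end{equation}

\paragraph{The backreaction term} We have $\chi'=-1$ and $\psi'=-1-\epsilon{\cal H}b$, where $b\equiv\frac12\int_a^\infty uN^{-3/2}dy$. Let $\phi(y)\equiv y/\sqrt N$, so that $\phi(a)=1/{\cal H}$ and $\phi(\infty)=0$. Then
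\begin{equation}
-\frac{d\phi}{dy}=\frac{y^4-u}{N^{3/2}}=\frac{1-\phi^2}{\sqrt N}-\frac{2u}{N^{3/2}}~.
\label{eq-phi}
\end{equation}
Dropping the last term and integrating gives $\artanh\phi(y)\le\psi(y,u)$. Keeping it and integrating then gives
\begin{equation}
4b+\frac1{\cal H}=\int_a^\infty(1-\phi^2)\frac{dy}{\sqrt N}\ge\int_0^\psi\frac{d\tilde\psi}{\cosh^2\tilde\psi}=\tanh\psi~.
\label{eq-b}
\end{equation}

\paragraph{Reduction to algebra} Introduce
\begin{equation}
c=\cosh\frac{2\chi}3~,\quad d=\cosh\frac{2\psi}3~,\quad \alpha=\frac{c}{L(\chi)}~,\quad\gamma=\frac{d}{L(\psi)}~,\quad\zeta=\frac{L(\chi)}{L(\psi)}~.
\end{equation}
Then $d\ge c\ge1$, $\zeta\le1$, and $\gamma/\alpha=\zeta d/c\ge\zeta^2$. The triple-angle formula gives $2\sinh^2\chi=(c-1)(2c+1)^2$ and $2\cosh^2\chi=(c+1)(2c-1)^2$, and likewise for $\psi$. Hence
\begin{align}
\nu&\equiv\frac{\sinh^2\chi}{c\,L(\chi)^2}=\frac89+\frac{2}{9c(c+1)}\le1~,\\
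B&\equiv\frac34-\frac\gamma2\tanh\psi=\frac5{12}-\frac{1}{3(d+1)(2d-1)}>0~.
\end{align}
Differentiating $W$ and using Eq.~(\ref{eq-b}), we find
\begin{equation}
-\frac{W'}{W}=\alpha+2\gamma(1+\epsilon{\cal H}b)-\frac34\epsilon{\cal H}\ \ge\ \alpha+2\gamma-\epsilon\left(\frac\gamma2+{\cal H}B\right)~.
\end{equation}
To prove Eq.~(\ref{eq-claim}), it suffices to show that the last expression is at least $3\nu\alpha\zeta^2(1-\frac38\epsilon)$. Both sides are linear in $\epsilon$, so only the endpoints need checking. At $\epsilon=0$ the inequality follows from $\gamma\ge\alpha\zeta^2$ and $\nu,\zeta\le1$. At $\epsilon=1$ it becomes
\begin{equation}
E\equiv1+\frac{3\gamma}{2\alpha}-\frac{15}8\nu\zeta^2-\frac{\cal H}{\alpha}B\ge0~.
\end{equation}

\paragraph{Positivity} Equations~(\ref{eq-frw}) and (\ref{eq-chibounds}) give
\begin{equation}
{\cal H}^2=1+\frac u{a^2}+a^2\le1+\frac1{\sinh^2(\chi/2)}+\frac1{\sinh^2\chi}~.
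\end{equation}
By convexity of $\sinh$, we have $\sinh^2(\chi/2)\ge\frac98(c-1)$ and $\sinh^2\chi\ge\frac94(c^2-1)$. Since $\alpha^{-2}=\frac94(c^2-1)/c^2$,
\begin{equation}
\frac{{\cal H}^2}{\alpha^2}\le\frac94+\frac2c+\frac{3}{4c^2}\le h^2~,\qquad h\equiv\frac32+\frac{3}{4c}~.
\label{eq-h}
\end{equation}
Next, $\zeta^2=(c^2-1)/(d^2-1)$, and $(d-1)/(2d-1)$ increases with $d$. Therefore
\begin{equation}
\frac1{(d+1)(2d-1)}\ge\frac{\zeta^2}{(c+1)(2c-1)}~.
\label{eq-dc}
\end{equation}
Combining these bounds,
\begin{equation}
E\ge1-\frac{5h}{12}+\zeta^2\left[\frac32-\frac{15}{8}\nu+\frac{h}{3(c+1)(2c-1)}\right]~.
\end{equation}
The right side is linear in $\zeta^2\in[0,1]$. At $\zeta=0$ it is at least $1/16$, because $h\le9/4$. At $\zeta=1$, we multiply it by $48c(c+1)$ and set $r=2c-1$ to obtain
\begin{equation}
\frac52r^2+\frac52r-23+\frac{24}r\ \ge\ 10r+\frac{24}{r}-\frac{229}8\ \ge\ 2\sqrt{240}-\frac{229}8>0~,
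\end{equation}
where the first step uses $r^2\ge3r-\frac94$. This proves Eq.~(\ref{eq-claim}).

For $K=0$, drop the $y^2$ terms under the square roots, replace $L$, $\sinh$, $\tanh$ and their inverses by the identity, and set $c=d=1$. Equation~(\ref{eq-b}) becomes $4b+1/{\cal H}=\psi$, by the first equality in Eq.~(\ref{eq-phi}). Equation~(\ref{eq-h}) holds because ${\cal H}^2=u/a^2+a^2\le5/\chi^2$, and Eq.~(\ref{eq-dc}) reduces to $\zeta\le1$. The rest is unchanged.

Since $W\ge0$, Eqs.~(\ref{eq-local}), (\ref{eq-flux}) and (\ref{eq-claim}) yield
\begin{equation}
\Delta S\le S_{\rm out}\le\frac{4\pi}3\,S_0\,W(\tau_e)~.
\label{eq-SW}
\end{equation}

\subsection{Optimizing the edge time and the curvature}
\label{sec-edge}

It remains to maximize $W$ at the edge. There, set $x\equiv au^{-1/4}=(\rho_\Lambda/\rho)^{1/4}$ and $\kappa\equiv|K|u^{-1/2}$, and define
\begin{equation}
P_\kappa(x)\equiv\int_0^x\frac{2\,dv}{\sqrt{1+\kappa v^2+v^6/x^2}}~,\qquad
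F_\kappa(x)\equiv\int_x^\infty\frac{dv}{\sqrt{1+\kappa v^2+v^4}}~.
\end{equation}
The substitution $y=u^{1/4}v$ gives $u^{1/4}\psi=F_\kappa$. The substitution $y=u^{1/4}v^2/x$ in the integral of Eq.~(\ref{eq-chibounds}) gives $u^{1/4}\chi\le P_\kappa$. Because $\log L$ is concave,
\begin{equation}
W(\tau_e)^{1/3}\le\frac{3}{2\sqrt\kappa}\sinh\frac{2\sqrt\kappa\,z}{3}~,\qquad 3z\equiv\min(P_\kappa,F_\kappa)+2F_\kappa~,
\label{eq-Wz}
\end{equation}
where the right side means $z$ if $\kappa=0$.

The function $P_0$ increases from zero and $F_0$ decreases to zero. They cross once, at
\begin{equation}
P_0(x_*)=F_0(x_*)\equiv z_*~,\qquad x_*\approx0.6253~,\qquad z_*\approx1.2378~.
\label{eq-star}
\end{equation}
The sum $P_\kappa+2F_\kappa$ increases strictly with $x$, since the endpoint terms in its derivative cancel and the integrand of $P_\kappa$ increases. Treating $x\le x_*$ and $x\ge x_*$ separately, we get
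\begin{equation}
3z\le\max\left\{P_\kappa(x_*)+2F_\kappa(x_*),\ 3F_\kappa(x_*)\right\}~.
\label{eq-two}
\end{equation}
For a flat universe this gives $W(\tau_e)\le z_*^3$, with equality only if $x=x_*$.

For $\kappa>0$ we now show that both entries in Eq.~(\ref{eq-two}) are strictly less than
\begin{equation}
\frac{9}{2\sqrt\kappa}\arsinh\frac{2\sqrt\kappa\,z_*}{3}=\frac92\int_0^{2z_*/3}\frac{d\phi}{\sqrt{1+\kappa\phi^2}}~.
\label{eq-target}
\end{equation}
By Eq.~(\ref{eq-Wz}), this implies $W(\tau_e)<z_*^3$. We use a sign-counting argument of the type developed in Ref.~\cite{KN}.

Substitute $\phi=v/\sqrt{1+v^6/x_*^2}$ in $P_\kappa(x_*)$ and $\phi=v/\sqrt{1+v^4}$ in $F_\kappa(x_*)$. Each integral takes the form $\int m(\phi)(1+\kappa\phi^2)^{-1/2}d\phi$, with a density independent of $\kappa$. Writing $\phi_*=x_*/\sqrt{1+x_*^4}$, the densities are
\begin{equation}
m_P=\frac{2(1+v^6/x_*^2)}{1-2v^6/x_*^2}\quad(\phi<\phi_*)~,\qquad
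m_F=\frac{1}{\sqrt{1-4\phi^4}}\times\begin{cases}1&\phi<\phi_*\\ 2&\phi_*<\phi<2^{-1/2}\end{cases}
\end{equation}
and vanish elsewhere. Let $\mu$ be either $m_P+2m_F-\frac92$ or $3m_F-\frac92$, on the interval $0<\phi<2z_*/3$. In both cases $\mu$ has three properties.
\begin{enumerate}
\item Its signs are $-,+,-$, in that order. It starts negative and increases on $(0,\phi_*)$. It is positive on $(\phi_*,2^{-1/2})$, where $2m_F\ge4(1+x_*^4)/(1-x_*^4)>5$. It equals $-\frac92$ on $(2^{-1/2},2z_*/3)$.
\item $\int\mu\,d\phi=0$, by Eq.~(\ref{eq-star}).
\item $\int\phi^2\mu\,d\phi>0$, as shown in the appendix.
\end{enumerate}
As a function of $\phi^2$, $(1+\kappa\phi^2)^{-1/2}$ is convex and decreasing. Let $A_0-A_1\phi^2$, with $A_1>0$, be its chord through the two points where $\mu$ changes sign. The function minus the chord has signs $+,-,+$, opposite to those of $\mu$. Hence
\begin{equation}
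\int\frac{\mu\,d\phi}{\sqrt{1+\kappa\phi^2}}\le\int(A_0-A_1\phi^2)\,\mu\,d\phi<0~.
\end{equation}
This is the required comparison with Eq.~(\ref{eq-target}). Together with Eq.~(\ref{eq-SW}), it proves Eq.~(\ref{eq-R1}).

The proof also identifies the optimum. Equality requires $\kappa=0$, $x=x_*$, and $u^{1/4}\chi=P_0=F_0$ at the edge. The last condition forces $u\propto a$ before the edge and constant $u$ after it. By Eq.~(\ref{eq-local}), $\sigma=0$ before the edge. After the edge Eq.~(\ref{eq-local}) must be saturated, so all $D_{\mathbf k}$ vanish. Conversely, this history has $\Delta S=\frac{4\pi}3\chi^3S_0u^{3/4}=\Delta S_*$.

In a flat dust universe, $\rho=\rho_\Lambda/\sinh^2(3t/2t_\Lambda)$. The optimal time and temperature are therefore
\begin{align}
t_{\rm burn}&=\tfrac23\arsinh(x_*^2)\;t_\Lambda\approx0.254\,t_\Lambda~,\label{eq-tburn}\\
T_{\rm burn}&=\frac1{x_*}\left(\frac{30\rho_\Lambda}{\pi^2g}\right)^{1/4}\approx2.11\,(\rho_\Lambda/g)^{1/4}~.\label{eq-Tburn}
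\end{align}
This completes the proof of Result~1.

\subsection{The cost of missing the optimum}
\label{sec-cost}

The same argument limits what suboptimal processes can achieve for $\Lambda>0$ and $K\le0$.

\paragraph{Nonthermal radiation} Let $D_{\rm out}$ be the flux of the relative entropy $\sum D_{\mathbf k}$ through the top cone. Keeping this term in Eq.~(\ref{eq-gibbs}) gives
\begin{equation}
\Delta S\le\Delta S_*-D_{\rm out}-S_{\rm in}~.
\end{equation}
Radiation that is dilute, clumped or classical thus loses at least its relative entropy with respect to a uniform blackbody.

\paragraph{Massive quanta} Suppose $p\le w\rho$ after the edge. Then $(1-\epsilon)^{3/8}\le\frac85(3w)^{3/8}(1-\frac38\epsilon)$, so $\Delta S\le\frac85(3w)^{3/8}\Delta S_*$.

\paragraph{Late or early burning} Equation~(\ref{eq-chibounds}) and $L(\psi)\le\sinh\psi$ give $W\le u^{3/4}/a^3=(\rho/\rho_\Lambda)^{3/4}$. Integrate Eq.~(\ref{eq-claim}) from the moment when the density equals $\rho$, or from the edge if that is later. The entropy produced after the density has fallen to $\rho$ then obeys
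\begin{equation}
\Delta S_{\rm after}\le0.53\,(\rho/\rho_\Lambda)^{3/4}\,\Delta S_*~.
\end{equation}
In a flat universe, the entropy produced before that moment is at most $\frac{4\pi}3\tau^3\sigma$, and $\tau\le2a/\sqrt u$. Hence
\begin{equation}
\Delta S_{\rm before}\le4.3\,(\rho_\Lambda/\rho)^{3/4}\,\Delta S_*~.
\end{equation}

\subsection{Generalizations}
\label{sec-general}

For Results 2--4 we label each unit of entropy by the energy needed to carry it. Write $\sigma=S_0q^{3/4}$, and let $\chi_q$ be the radius of the diamond when the level $q$ is first reached. With $q_f$ the final level,
\begin{equation}
\Delta S=S_0\int_0^{q_f}V(\chi_q)\,d(q^{3/4})~.
\label{eq-levels}
\end{equation}
By Eq.~(\ref{eq-local}) and the second law, \emph{once the level $q$ has been reached, $u\ge q$ forever}. In an open universe, Eq.~(\ref{eq-delta}) then shows that a level $q>\delta^2$ cannot be reached until the scale factor has grown to
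\begin{equation}
a_q\equiv q/\delta~.
\label{eq-aq}
\end{equation}

\subsubsection{Strong curvature}

Let $\Lambda>0$, $K=-1$ and $\delta\le1$. By Eq.~(\ref{eq-delta}), the conformal time before $a=\delta$ is at most $2\arsinh1$. The time after it is at most $\arsinh(1/\delta)$. Since $2\chi_q\le\tau_f$, Eq.~(\ref{eq-V}) gives $V(\chi_q)\lesssim1/\delta$ for all $q$. For $q>\delta^2$ we also have $\sinh\chi_q\le1/a_q$, so $V(\chi_q)\lesssim\delta^2/q^2$. Splitting Eq.~(\ref{eq-levels}) at $q_1=\delta^{3/2}$, we find
\begin{equation}
\Delta S/S_0\lesssim\delta^{-1}q_1^{3/4}+\delta^2q_1^{-5/4}=2\,\delta^{1/8}~,
\end{equation}
which is Eq.~(\ref{eq-R2}).

\subsubsection{Negative cosmological constant}
\label{sec-negative}

For $\Lambda<0$ and $p\ge0$, we have $\ddot a/a\le-1$, where a dot is the derivative with respect to $t/t_\Lambda$. Define $\theta\in(0,\pi)$ by $\dot a/a=\cot\theta$. Then $\dot\theta\ge1$, the turnaround is at $\theta=\pi/2$, and
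\begin{equation}
d\tau\le\frac{d\theta}{a}~,\qquad\frac1{\sin^2\theta}=\frac{u}{a^4}-\frac K{a^2}~.
\label{eq-theta}
\end{equation}
During the contraction $u$ cannot increase with time. So if a level $q$ is ever reached, $u\ge q$ holds \emph{throughout} the contraction.

Now let $K=-1$ and $\delta\le1$. Equation~(\ref{eq-theta}) gives $1/a\le1/\sin\theta$ at all times. During the expansion it also gives $\delta/a^3\le1/\sin^2\theta$, from the first term when $a\le\delta$ and from the second when $a\ge\delta$. During the contraction it gives $q/a^4\le1/\sin^2\theta$.

For $a\ge\delta$ in the expansion, $u\le a^2$, and so $a\le\sqrt2\sin\theta$. In particular every level satisfies $q\le\sqrt2\,\delta$.

We will use the elementary bound
\begin{equation}
\int_0^{\pi/2}\min\left(\frac1{\sin\theta},\ \frac{\beta^{j-1}}{\sin^j\theta}\right)d\theta\le\log\frac1\beta+O(1)~,\qquad 0<\beta\le2~,\quad j\in\{\tfrac12,\tfrac23\}~,
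\end{equation}
which follows by splitting the range at $\theta=\beta/2$. Taking $(\beta,j)=(\delta,\frac23)$ and $(\sqrt q,\frac12)$, we find that the conformal durations of the expansion and the contraction obey
\begin{equation}
e^{\tau_{\rm exp}}\lesssim\delta^{-1}~,\qquad e^{\tau_{\rm con}}\lesssim q^{-1/2}~.
\label{eq-durations}
\end{equation}
The second inequality expresses the backreaction: more entropy brings the crunch closer in conformal time.

Since $2\chi_q\le\tau_{\rm exp}+\tau_{\rm con}$, every level has
\begin{equation}
V(\chi_q)\lesssim\delta^{-1}q^{-1/2}~.
\end{equation}
A level $q>\delta^2$ is reached no earlier than $a=a_q$, where $\sin\theta\ge a_q/\sqrt2$. The conformal time from there to the turnaround is at most $\int d\theta/\sin\theta\le\log(2\sqrt2/a_q)$. Adding $\tau_{\rm con}$ gives $e^{\chi_q}\lesssim\delta\,q^{-3/2}$, and so
\begin{equation}
V(\chi_q)\lesssim\delta^2q^{-3}~.
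\end{equation}
The two bounds cross at $q_1=\delta^{6/5}\ge\delta^2$. Splitting Eq.~(\ref{eq-levels}) there, we find
\begin{equation}
\Delta S/S_0\lesssim\delta^{-1}q_1^{1/4}+\delta^2q_1^{-9/4}=2\,\delta^{-7/10}~,
\end{equation}
which is Eq.~(\ref{eq-R3}).

\subsubsection{The remaining cases}

\paragraph{Negative $\Lambda$} Let $a_m$ and $u_m\ge q_f$ be the values at turnaround, and let $\varrho\equiv u/a^4$. Suppose first that $q_f\ge1$. For $K=0$ this can always be arranged by rescaling $a$.

From $a_m^4\le u_m+a_m^2$ we get $a_m\lesssim u_m^{1/4}$. During the expansion $u\ge u_ma/a_m$, so $1/a\lesssim u_m^{-1/4}\varrho^{1/3}$. During the contraction $1/a\le q_f^{-1/4}\varrho^{1/4}$. In either phase, inserting these bounds into $\varrho\le\sin^{-2}\theta+a^{-2}$ gives $\varrho\lesssim\sin^{-2}\theta$. Integrating $d\theta/a$, we obtain
\begin{equation}
\tau_{\rm exp}\lesssim u_m^{-1/4}~,\qquad\tau_{\rm con}\lesssim q_f^{-1/4}~.
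\label{eq-short}
\end{equation}
Hence $\Delta S\le S_0\,q_f^{3/4}\,V(\tau_f/2)\lesssim S_0$.

Now suppose $q_f<1$. A closed universe has $V\le2\pi^2$, so $\Delta S\le2\pi^2S_0$. An open universe with $t_c>t_\Lambda$ has $u_m\ge1$, which is all that the first bound in Eq.~(\ref{eq-short}) requires. The second bound in Eq.~(\ref{eq-durations}) also still applies. Thus $V\lesssim q_f^{-1/2}$, and $\Delta S\lesssim S_0\,q_f^{1/4}\le S_0$.

\paragraph{Closed universes with positive $\Lambda$} Levels $q\le1$ contribute at most $2\pi^2S_0$. At any turning point $u=a^2-a^4\le\frac14$, and $u$ does not grow during a contraction. So the level $q=1$ can only be reached in an expansion that never ends, and from then on $a'^2\ge\frac12(u+a^4)$.

With $x=au^{-1/4}$, the remaining conformal time is then at most $\sqrt2\,u^{-1/4}F_0(x)$. Moreover, $x'=(1-\frac\epsilon4)a'u^{-1/4}$ implies $u^{1/4}d\tau\lesssim dx/\sqrt{1+x^4}$. Using $V\le\frac{4\pi}3(\tau_f-\tau)^3$ and integrating by parts, the levels $q>1$ contribute at most
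\begin{equation}
4\pi\int\sigma\,(\tau_f-\tau)^2d\tau\lesssim S_0\int_0^\infty\frac{F_0(x)^2\,dx}{\sqrt{1+x^4}}=\frac{F_0(0)^3}{3}\,S_0~.
\end{equation}
This completes the proof of Result~4.

\section{Examples}
\label{sec-examples}

We now show that the exponents in Results 2 and 3 cannot be improved. Take an open universe of cold fuel that turns into massless blackbody radiation at $a=a_b$, with $\delta\ll a_b\ll1$. Then $u=\delta\min(a,a_b)$, and $\sigma$ jumps from zero to $S_0(\delta a_b)^{3/4}$. The conformal time of the burst is
\begin{equation}
\tau_b=2\arsinh\sqrt{a_b/\delta}+O(a_b^2)=\log(4a_b/\delta)+o(1)~.
\end{equation}
We choose $a_b$ so that the remaining time equals $\tau_b+o(1)$. Then $V\simeq\frac\pi2e^{2\tau_b}$, and
\begin{equation}
\Delta S\simeq8\pi S_0\,a_b^{11/4}\delta^{-5/4}~,
\label{eq-burst}
\end{equation}
where $\simeq$ means that the ratio tends to one as $\delta\to0$.

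\subsection{A burst with positive cosmological constant}

The remaining time is $\arsinh(1/a_b)+O(\delta/a_b)=\log(2/a_b)+o(1)$. Thus $a_b=(\delta/2)^{1/2}$, and
\begin{equation}
\Delta S\simeq2^{13/8}\pi\,S_0\,(t_c/t_\Lambda)^{1/8}~.
\end{equation}
The physical volume at the edge is of order $t_\Lambda^{5/2}t_c^{1/2}$. The exponent $5/8$ of Ref.~\cite{BH} arises because these two powers are interchanged there.

\subsection{A burst with negative cosmological constant}

After the burst, $a'^2=(a_m^2-a^2)(a^2+u/a_m^2)$, with $u=\delta a_b\ll a_b^2$ and $a_m\to1$. The remaining time has three parts. The expansion from $a_b$ to $a_m$ takes $\log(2/a_b)+o(1)$, and so does the return to $a_b$. The final collapse takes $\arsinh(a_b/\sqrt u)+o(1)$. Altogether,
\begin{equation}
\tau_f-\tau_b=\log\frac{8}{a_b^{3/2}\delta^{1/2}}+o(1)~.
\end{equation}
This matches $\tau_b$ for $a_b=(4\delta)^{1/5}$. Equation~(\ref{eq-burst}) then gives
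\begin{equation}
\Delta S\simeq2^{41/10}\pi\,S_0\,(t_\Lambda/t_c)^{7/10}\approx11\,g^{1/4}\,t_\Lambda^{11/5}\,t_c^{-7/10}~.
\label{eq-ads}
\end{equation}
The burst occurs at $t_{\rm burn}\simeq(4t_ct_\Lambda^4)^{1/5}$, deep in the curvature era. The density is then of order $t_c/t_{\rm burn}^3$, so $\lambda\sim t_c^{-1/10}t_\Lambda^{3/5}$.

The example is semiclassical. The wavelength is much shorter than the Hubble radius, and for $t_c\gg1$ the eras of Planckian density occupy a negligible conformal time.

Backreaction changes the exponent here. On a fixed dust background one would place the burst at turnaround and find $\Delta S\sim S_0\,\delta^{-5/4}$. Section~\ref{sec-negative} shows that no consistent history reaches that value.

\section{Comparison with observation}
\label{sec-compare}

We use the observational values collected in Ref.~\cite{BH}. There $\Lambda=3.7\times10^{-122}$, so $t_\Lambda\approx15.4$ Gyr and $\rho_\Lambda^{1/4}\approx28$ K. The dominant entropy source is the infrared glow of galactic dust, so we set $g=2$.

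\begin{enumerate}
\item \emph{Optimum:} By Eq.~(\ref{eq-tburn}), the entropy is produced at $3.9$ Gyr.\\[1ex]
\emph{Observation:} The infrared background was emitted mainly between $3.5$ and $6$ Gyr.

\item \emph{Optimum:} By Eq.~(\ref{eq-Tburn}), the quanta are produced at $49$ K.\\[1ex]
\emph{Observation:} Their characteristic wavelength today is that of an $18$ K blackbody. At the emission redshifts of 1 to 2, this corresponds to $36$--$54$ K.

\item \emph{Optimum:} The universe is flat and the quanta are massless.\\[1ex]
\emph{Observation:} Curvature is negligible, and the quanta are photons.

\item \emph{Optimum:} All of the mass is converted into blackbody radiation.\\[1ex]
\emph{Observation:} The background has only $10^{-4.3}$ of the energy density of the corresponding blackbody.
\end{enumerate}

Fixing the factors of order one preserves the agreement found in Ref.~\cite{BH}. By the last item, however, our universe lies well below $\Delta S_*$. Our bounds do not force such an inefficient universe to match the first two numbers as closely as it does.

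\section{Discussion}
\label{sec-discussion}

\paragraph{Do the six predictions hold across the whole landscape?} They describe the exact optimum for bubble universes with $\Lambda>0$, which are open or effectively flat. Even there, the preference for flatness is weak: lowering $t_c$ by eight orders of magnitude costs only a factor of ten. For $\Lambda<0$ three of the predictions fail. Curvature is favored, and at fixed $t_c$ the history of Eq.~(\ref{eq-ads}) has $t_{\rm burn}\propto|\Lambda|^{-2/5}$ and $\lambda\propto|\Lambda|^{-3/10}$.

\paragraph{Which values of $\Lambda$ receive the most weight?} The answer depends on priors, so this paragraph is conditional. Suppose, as in Ref.~\cite{BH}, that the prior is flat in $\Lambda$ and that near-optimal processes are not suppressed by a power of $\Lambda$. Then the weight per logarithmic interval is $|\Lambda|\,\Delta S_{\rm max}$. For $\Lambda>0$ this scales as $\Lambda^{1/4}$. For $\Lambda<0$ and fixed $t_c$, it scales as $|\Lambda|^{-1/10}$ and grows without bound as $\Lambda\to0^-$.

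Under these assumptions the runaway of the causal patch~\cite{BL,BFLR} survives in the causal diamond, although it is much weaker. Avoiding it requires a prior that suppresses these vacua or processes, or a restriction of the measure to $\Lambda>0$.

\paragraph{What lies outside the proofs?} We assumed a geometry that is homogeneous on large scales, nonnegative pressure, and weakly interacting quanta. The last assumption matters little. For any matter with $0\le p\le\rho/3$ and $\sigma\le S_0u^{3/4}$, the proofs of Results 2--4 are unchanged, and Eq.~(\ref{eq-R1}) holds with an extra factor of $8/5$.

Homogeneity matters more. Our bounds do not cover isolated structures that survive for many Hubble times~\cite{KS,PA}, black hole evaporation~\cite{Maor}, or the inhomogeneous constructions of Ref.~\cite{BFL}. Finally, we have found the best constant only in Result~1. In Results 2 and 3 the exponents are exact, but the best constants remain open.

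\appendix
\section{The constants}

We have $F_0(0)=\Gamma(\frac14)^2/(4\sqrt\pi)\approx1.854075$. For $x<1$, binomial expansion gives
\begin{align}
P_0(x)&=2x\left(1-\frac{x^4}{14}+\frac{3x^8}{104}-\frac{5x^{12}}{304}+\cdots\right)~,\\
F_0(0)-F_0(x)&=x\left(1-\frac{x^4}{10}+\frac{x^8}{24}-\frac{5x^{12}}{208}+\cdots\right)~.
\end{align}
These series alternate with decreasing terms, so successive truncations bracket the true values. Their sum equals $F_0(0)$ at $x_*$. It is below $1.8533$ at $x=0.625$ and above $1.8559$ at $x=0.626$. Hence
\begin{equation}
0.625<x_*<0.626~,\qquad1.22<z_*<F_0(0.625)<1.2381~.
\end{equation}
Interpolation gives the values in Eq.~(\ref{eq-star}).

The second moments needed in Sec.~\ref{sec-edge} are
\begin{align}
I_P\equiv\int\phi^2m_P\,d\phi&=\int_0^{x_*}\frac{2v^2\,dv}{(1+v^6/x_*^2)^{3/2}}=\frac{2x_*^3}{3\sqrt{1+x_*^4}}>0.1515~,\\
I_F\equiv\int\phi^2m_F\,d\phi&=\int_{x_*}^\infty\frac{v^2\,dv}{(1+v^4)^{3/2}}\nonumber\\
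&>\frac{\Gamma(\frac34)^2}{2\sqrt\pi}-\left[\frac{x^3}3-\frac{3x^7}{14}+\frac{15x^{11}}{88}\right]_{x=0.626}>0.4236-0.0747=0.3489~.
\end{align}
Thus $I_P+2I_F>0.849$ and $3I_F>1.04$. Both exceed
\begin{equation}
\frac92\int_0^{2z_*/3}\phi^2\,d\phi=\frac49z_*^3<0.844~,
\end{equation}
so $\int\phi^2\mu\,d\phi>0$ for both choices of $\mu$.

\end{document}
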